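\documentclass[11pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{exam}{Example}

\newcommand{\mF}{\mathbb{F}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{Universality for conjugacy classes of finite unitriangular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

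\begin{document}
\maketitle

\begin{abstract}
Let $k_{n,r,e}(q)$ be the number of conjugacy classes of size $q^e$ in the unitriangular group $U_n(q)$ whose elements have $r$ Jordan blocks. We prove that these numbers compute the number of $\mF_q$-points of every scheme of finite type over $\mZ$: the point count is a linear combination of them, with Laurent polynomials in $q$ as coefficients, up to an error $O(q^{-N})$ with $N$ arbitrary. In particular, they are not all polynomial on residue classes, and there is no characteristic in which they are all polynomial. We also show that every core of a character of an algebra group occurs in a unitriangular group.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power, and let $T_n(q)$ be the algebra of strictly upper-triangular $n\times n$ matrices over $\mF_q$. This paper concerns the way in which the conjugacy classes of the group
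$$
U_n(q)=1+T_n(q)
$$
depend on $q$. The subject has been shaped by the following prediction.

\begin{conj}[Higman \cite{Higman}]\label{higman}
For fixed $n$, the number of conjugacy classes of $U_n(q)$ is a polynomial in $q$.
\end{conj}

Vera-L\'opez and Arregi~\cite{VA2003} verified this for $n\le 13$, and Pak and Soffer~\cite{PS} for $n\le 16$. Finer counts behave equally well in small cases. The number of classes of size $q^e$ is polynomial if $e\le n-3$ (see~\cite{VA2001}), and Evseev~\cite{Evseev} showed that the number of irreducible characters of degree $q^e$ is polynomial if $n\le 13$.

Subgroups of $U_n(q)$ behave much worse. Recall that a \emph{pattern group} is a subgroup defined by requiring certain entries to vanish.

\begin{thm}[Halasi--P\'alfy \cite{HP}]
There are pattern groups whose number of conjugacy classes is not a polynomial in $q$.
\end{thm}

Rossmann~\cite{Rossmann} proved that the number of $\mF_q$-points of any scheme $X$ of finite type over $\mZ$ can be expressed, modulo any given power of $q$, through class numbers of unipotent groups constructed from $X$. His proof rests on the universality theorem of Belkale and Brosnan~\cite{BB} for graph hypersurfaces.

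In these results the group is designed to suit the variety. For $U_n(q)$ there is nothing to design, and the difficulty is cancellation. Pak and Soffer~\cite{PS} found a non-polynomial summand in a formula for the class number of $U_{59}(q)$, but a sum of non-polynomial terms may well be polynomial. We overcome this difficulty for the following numbers.

\begin{defi}
Let $k_{n,r,e}(q)$ be the number of conjugacy classes of $U_n(q)$ which have size $q^e$ and consist of matrices with exactly $r$ Jordan blocks.
\end{defi}

Our main result says that these functions are as general as arithmetic geometry allows.

\begin{thm}\label{main}
Let $X$ be a scheme of finite type over $\mZ$, and let $N\ge 1$. There exist Laurent polynomials $c_{n,r,e}\in\mQ[t,t^{-1}]$, all but finitely many of them zero, and a constant $C$ such that
$$
\Bigl|\,|X(\mF_q)|-\sum_{n,r,e}c_{n,r,e}(q)\,k_{n,r,e}(q)\Bigr|\le Cq^{-N}
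$$
for all prime powers $q$. In particular, $|X(\mF_q)|$ is the integer nearest to this sum for all but finitely many $q$.
\end{thm}

Thus the splitting of primes in any number field, and the traces of Frobenius of any elliptic curve, can be read off from the class sizes and ranks in finitely many of the groups $U_n(q)$. No characteristic is excluded.

\begin{cor}\label{porc}
Let $\mathcal P$ be either the set of all primes or the set of powers of one fixed prime. There exist $n,r,e$ such that $\mathcal P$ has no finite partition on whose parts $k_{n,r,e}$ is given by polynomials. In particular, some function $p\mapsto k_{n,r,e}(p)$ is not polynomial on residue classes.
\end{cor}

The theorem can also be stated without reference to Jordan blocks. Conjecture~\ref{higman} concerns the case $g=1$, $a=0$ of the first family below.

\begin{cor}\label{other}
Theorem~\ref{main} remains true if the $k_{n,r,e}(q)$ are replaced by either of the following families of functions:
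\begin{enumerate}[(i)]
\item the numbers of orbits of $U_n(q)$ on $U_n(q)^g\times(\mF_q^n)^a$, where the action on the first $g$ factors is by conjugation;
\item the numbers of conjugacy classes of each size in $U_n(q)\ltimes(\mF_q^n)^a$, which is the unipotent radical of a parabolic subgroup of $GL_{n+a}(q)$.
\end{enumerate}
\end{cor}

\begin{remark}
Our method needs both parameters $r$ and $e$. It does not decide Conjecture~\ref{higman} itself, which is about $\sum_{r,e}k_{n,r,e}(q)$. Complete cancellation does occur in similar sums: $\sum_e q^e k_{n,r,e}(q)$ counts the elements of rank $n-r$ in $T_n(q)$ and is a polynomial.
\end{remark}

We also prove a structural counterpart for characters. Let $J$ be a finite-dimensional nilpotent $\mF_q$-algebra and $\chi\in\Irr(1+J)$. Evseev~\cite{Evseev} reduces $(J,\chi)$ to a pair called its \emph{core}. The core is unique up to isomorphism and retains such properties as being well-induced and, for even $q$, being real-valued or of real type. He showed that the cores arising from $U_n(q)$ have dimension at most $1$ if $n\le 12$ and at most $2$ if $n=13$. For larger $n$, Marberg~\cite{Marberg} constructed characters with arbitrarily large fields of values. In fact, everything possible happens.

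\begin{thm}\label{cores}
Let $J$ be a finite-dimensional nilpotent $\mF_q$-algebra generated by $g$ elements, and put $n=4(g+3)(\dim J+1)$. For every $\theta\in\Irr(1+J)$ there is $\chi\in\Irr(U_n(q))$ such that $(T_n(q),\chi)$ and $(J,\theta)$ have isomorphic cores.
\end{thm}

In Section~\ref{support} we deduce Theorem~\ref{main} from a result on matrices with prescribed support (Theorem~\ref{supp}), whose proof occupies Sections~\ref{chains}--\ref{layers}. The idea is to fix $r$ and let $n$ grow. The number of elements with nearly maximal centraliser then behaves like a sum of powers of eigenvalues $\lambda(W)$, where $W$ runs over the subspaces of a given dimension in $\End(\mF_q^r)$. The expansion of $\lambda(W)$ in powers of $q^{-1}$ records the numbers of walks in a digraph attached to $W$. By combining many values of $n$ we isolate one eigenvalue, and so one small family of digraphs. In this way three integer parameters give access to arbitrary configurations. Theorem~\ref{cores} is much easier and is proved in Section~\ref{sec_cores}.

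\bigskip
\noindent\textbf{Notation.} We write $[i]=(q^i-1)/(q-1)$ and $[r]!=[1][2]\cdots[r]$. Dimensions are taken over $\mF_q$. If $\ell$ is a vector and $\pi$ is a linear form, $\ell\otimes\pi$ is the map $v\mapsto\pi(v)\ell$.

The symbol $O(\cdot)$ refers to $q\to\infty$ through all prime powers. Implied constants, and the meaning of ``large $q$'', may depend on integer parameters and on graphs, but never on a subspace or another object defined over $\mF_q$.

Digraphs are finite and have no multiple arrows. The \emph{profile} of a digraph is the sequence $(s_1,s_2,\ldots)$, where $s_t$ is the number of directed walks with $t$ vertices (repetitions being allowed).

\section{Matrices with prescribed support}\label{support}

We consider functions defined for all large prime powers $q$. Let $\cK_0$ be the $\mQ(q)$-span of the functions $k_{n,r,e}$. Let $\cK$ consist of the functions $f$ such that for every $N$ there is $g\in\cK_0$ with $f-g=O(q^{-N})$. Then $\cK$ is a $\mQ(q)$-vector space containing $k_{1,1,0}=1$.

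If $G$ is a finite bipartite graph, let $R_{G,\sigma}(q)$ be the number of matrices of rank $\sigma$ over $\mF_q$ whose rows and columns are indexed by the two parts of $G$ and whose non-zero entries are exactly at the edges of $G$.

\begin{thm}\label{supp}
We have $R_{G,\sigma}\in\cK$ for all $G$ and $\sigma$.
\end{thm}

The passage to Theorem~\ref{main} is von Staudt's classical construction, which also underlies Mn\"ev's universality theorem and~\cite{BB}.

\begin{proof}[Deduction of Theorem~\ref{main}]
Since $k_{n,r,e}(q)\le q^{n^2}$, coefficients in $\mQ(q)$ may be replaced by truncations of their expansions at infinity. So it suffices to show that $q\mapsto|X(\mF_q)|$ lies in $\cK$. By stratifying $X$ we may assume that it is affine. After introducing variables for intermediate results, we may assume that it is given by variables $x_0=0$, $x_1=1$, $x_2,\ldots,x_m$ and equations of the form $x_a=x_bx_c+x_d$.

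We describe a configuration of points and lines in the projective plane by prescribing some incidences and non-incidences. Begin with four points and, for each pair of them, a line containing that pair and neither of the other two. A unique element of $PGL_3(q)$ moves these points to $(0,0)$, $(1,1)$ and the horizontal and vertical points at infinity. For each $i\ge2$ add a point $(x_i,x_i)$, required to lie on the diagonal and off the line at infinity. Add the horizontal and vertical lines through these points. For each equation add, in turn, the point $(1,x_b)$, the line joining it to the origin, the point at infinity of that line, the point $(0,x_d)$, the line joining the last two points, and the point $(x_c,x_a)$. Each of these is the join of two distinct earlier points or the meet of two distinct earlier lines, so it is determined by two incidences. Finally, require the last point to lie on the last line.

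The configuration has $|PGL_3(q)|\,|X(\mF_q)|$ realisations. Suppose that it has $M$ points and lines in all. Represent these by non-zero vectors and linear forms, and take the matrix of pairings. It has rank $3$, and each matrix of rank $3$ factors through $\mF_q^3$ in $|GL_3(q)|$ ways. Hence
$$
(q-1)^{M-1}|X(\mF_q)|=\sum_G R_{G,3}(q),
$$
where $G$ runs over the bipartite graphs on the points and lines which have no isolated vertices, contain every prescribed non-incidence and contain no prescribed incidence.
\end{proof}

\begin{proof}[Deduction of Corollary~\ref{porc}]
Let $X$ be the projective curve $y^2=x^3-x$ in the first case, and an elliptic curve over $\mF_p$ if $\mathcal P$ consists of the powers of $p$. Put $a_q=q+1-|X(\mF_q)|$. If the corollary fails, then by Theorem~\ref{main} there is a finite partition of $\mathcal P$ such that on each part $a_q$ equals a Laurent polynomial in $q$ up to $O(q^{-1})$. As $a_q=O(q^{1/2})$, it follows that $a_q$ is bounded on $\mathcal P$. In the second case this contradicts the identity $a_{q^2}=a_q^2-2q$. In the first case $4p-a_p^2$ is a square whenever $p\equiv1\pmod 4$, so there would be only $O(\sqrt x)$ such primes below $x$, which is false.
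\end{proof}

\begin{proof}[Deduction of Corollary~\ref{other}]
It suffices to show that the $\mQ(q)$-span of each family contains $\cK_0$. The number of orbits in (i) is
$$
\sum_{r,e}q^{(g-1)(\binom n2-e)+ar}\,k_{n,r,e}(q),
$$
so we only need to invert Vandermonde matrices in $g$ and in $a$.

In (ii), an element is given by $x\in T_n(q)$ and $a$ vectors. Let $S$ be the span of their images in the cokernel of $x$. The class of the element has size $q^{a\rk x+e(x,S)}$, where $e(x,S)$ is the codimension in $T_n(q)$ of the space of matrices that commute with $x$ and annihilate $S$. So if $a>\binom n2\ge e$, the number of classes of size $q^{a(n-r)+e}$ is
$$
q^{-e}\sum_{(x,S)}\ \prod_{0\le i<\dim S}(q^a-q^i),
$$
summed over the pairs with $\rk x=n-r$ and $e(x,S)=e$. This is a polynomial in $q^a$ of degree at most $n$. By interpolation we obtain its value at $a=0$, which is $k_{n,r,e}(q)$.
\end{proof}

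\section{Lattice chains}\label{chains}

We use the familiar description of nilpotent matrices by lattices (cf.~\cite{Lusztig}). Fix $r\ge2$. Put $\cO=\mF_q[[z]]$, $F=\mF_q((z))$, $E=\cO^r$ and $V=E/zE$. A \emph{lattice} is a free $\cO$-submodule of rank $r$ in $F^r$, and its endomorphism ring is viewed inside $M_r(F)$.

Given lattices $L$ and $M$, there is a basis $(e_a)$ of $M$ such that $(z^{\mu_a}e_a)$ is a basis of $L$, with $\mu_1\ge\cdots\ge\mu_r$. We call $\mu$ the \emph{position} of $L$ relative to $M$. If $M=E$, we put $\ind L=\sum_a\mu_a$. Comparing matrix entries, we obtain the following facts.
\begin{enumerate}[(P1)]
\item $\End L\cap\End M$ has codimension $\sum_{a<b}(\mu_a-\mu_b)$ in both $\End L$ and $\End M$. This is at least $r-1$ unless $L=z^jM$ for some $j$.
\item $\End L\cap z\End M$ has codimension $\sum_{a<b}\max(\mu_a-\mu_b-1,0)$ in $z\End M$. This is at least $r-1$ if $\mu_1-\mu_r\ge3$.
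\end{enumerate}

\begin{defi}
A \emph{chain} of length $n\ge1$ is a sequence of lattices $L_0\supset L_1\supset\cdots\supset L_n$ with one-dimensional quotients. Its \emph{algebra} is
$$
J=\{y\in M_r(F):\ yL_{i-1}\subseteq L_i\text{ for }1\le i\le n\},
$$
and its \emph{height} is $\dim(\End L_0/J)$. A lattice $M$ is a \emph{centre} of the chain if $J\subseteq z\End M$.
\end{defi}

Note that $J$ is an $\cO$-module which contains $z$ and preserves every $L_i$.

\begin{lem}\label{count}
The number of chains of length $n$ and height $h$ with $L_0=E$ lies in $\cK_0$.
\end{lem}

\begin{proof}
Let $z$ act on $\mF_q^n$ as $x\in T_n(q)$. A surjective $\cO$-homomorphism $\phi:E\to\mF_q^n$ pulls the standard flag back to a chain with $L_0=E$, and every such chain comes from $(q-1)^nq^{\binom n2}$ pairs $(x,\phi)$. As $E$ is free, the centraliser of $x$ in $T_n(q)$ is isomorphic to $J/\Hom(E,L_n)$. So the chain has height $h$ if and only if the class of $1+x$ has size $q^e$ with $e=\binom n2-rn+h$. If $x$ has $s$ Jordan blocks, there are $q^{r(n-s)}\prod_{0\le i<s}(q^r-q^i)$ choices of $\phi$. Hence the required number is a $\mQ(q)$-linear combination of the $k_{n,s,e}$ with $s\le r$.
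\end{proof}

Chains without a centre are rare. The proof refines Spaltenstein's count~\cite{Spaltenstein} of the flags fixed by a unipotent matrix.

\begin{lem}\label{rare}
There is $C=C(r,h)$ such that, for each $m\ge1$, the number of chains of length $mr$ and height $h$ with a given $L_0$ and with no centre is $O(q^{m\binom r2-m+C})$.
\end{lem}

\begin{proof}
Put $n=mr$ and assume that $L_0=E$. We have $z^h\End E\subseteq J\subseteq\End E$. Since $J$ preserves $L_n$, the position $\mu$ of $L_n$ satisfies $\mu_1-\mu_r\le h$, so $z^{m+h}E\subseteq L_n\subseteq z^{m-h}E$. Thus there are $O(q^{C'})$ possibilities for $(J,L_n)$, with $C'$ independent of $m$. Fix one, and choose $L_1,L_2,\ldots$ in turn.

Suppose that the module $M=L_i/L_n$ has type $\nu$, and let $M'$ be a maximal submodule. Let $s$ be minimal such that $M'$ does not contain the kernel of $z^s$ on $M$, and let $j$ be the number of parts of $\nu$ that are at least $s$. The type of $M'$ is obtained by decreasing $\nu_j$ by $1$. Also, $M'$ contains $zM+\ker z^{s-1}$, which has codimension $j$. So at most $[j]$ choices of $L_{i+1}$ decrease the $j$th part. For $j=r$ there are at most $[r-1]$ choices, because $L_{i+1}$ contains $JL_i$, and $JL_i$ properly contains $zL_i$ as $L_i$ is not a centre.

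The $j$th part is decreased $\mu_j$ times. So the number of chains is $O(q^b)$, where
$$
b=\sum_j(j-1)\mu_j-\mu_r\le m\binom r2-m+h.
$$
The inequality holds since $\mu$ is non-increasing with mean $m$.
\end{proof}

We now describe the chains with centre $E$. Call a lattice $L$ \emph{near} if $z^{j+1}E\subseteq L\subseteq z^{j-1}E$ for some $j$. In this case let $A(L)\subseteq B(L)$ be the images in $V$ of $z^{1-j}L$ and of $z^{-j}L\cap E$, and put
$$
W(L)=\{X\in\End V:\ XV\subseteq A(L),\ XB(L)=0\}.
$$
Call $L$ \emph{inner} if $z^{i+1}E\subseteq L\subseteq z^iE$ for some $i$. Then $W(L)=0$ for every possible choice of $j$. The other near lattices are \emph{outer}. For them $j$ is unique, and the \emph{type} $(a,b)=(\dim A(L),\dim V/B(L))$ satisfies
\begin{equation}\label{type}
a,b\ge1,\qquad \dim W(L)=ab,\qquad \ind L=jr+b-a.
\end{equation}

\begin{lem}\label{near}
If all the lattices of a chain are near, then $J\cap z\End E$ has codimension $\dim\sum_iW(L_i)$ in $z\End E$.
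\end{lem}

\begin{proof}
Let $L\supset L'$ be consecutive lattices. Their positions relative to $E$ differ by $1$ in one entry, so they have the same smallest or the same largest entry. Hence one value of $j$ serves for both. For $y\in\End E$ with image $\bar y\in\End V$, we have $zyL\subseteq L'$ if and only if $\bar yA(L)\subseteq B(L')$. As $\dim L/L'=1$, either $A(L)=A(L')$ or $B(L)=B(L')$. In both cases the condition says that $\bar y$ is orthogonal to $W(L)+W(L')$ under the trace form. The result follows.
\end{proof}

Fix $d\ge1$ and suppose that $r\ge d+2$. A chain is \emph{normalised} if $d-r<\ind L_0\le d$. Given a subspace $W\subseteq\End V$, call a lattice \emph{admissible} if it is near and $W(L)\subseteq W$, and call a chain admissible if all its lattices are. Let $p_m(W)$ be the number of normalised admissible chains of length $mr$, divided by $([r]!)^m$.

\begin{prop}\label{moments}
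There is $C=C(r,d)$ such that, for each $m\ge1$, some $g_m\in\cK_0$ satisfies
$$
\sum_{\dim W=d}p_m(W)=g_m+O(q^{C-m}).
$$
\end{prop}

\begin{proof}
All chains in this proof have length $mr$. For $d'\le d$, let $v(d')$ be the number of normalised chains of near lattices with $\dim\sum_iW(L_i)=d'$. The sum in question is a linear combination of the $v(d')/([r]!)^m$ whose coefficients are Gaussian binomial coefficients independent of $m$. Put $h=r^2+d'$.

If a chain of height $h$ has centre $M$, then $J$ has codimension $d'<r-1$ in $z\End M$, by (P1). So its centre is unique up to powers of $z$, again by (P1). If $M=E$, then all its lattices are near, by (P2). By Lemma~\ref{near}, therefore, $v(d')$ counts every normalised chain of height $h$ with centre $E$. By the same lemma and (P1), any other chain counted by $v(d')$ has height at most $h$ and has no centre. There are $O(q^{C'})$ choices of $L_0$ with $C'=C'(r,d)$, so Lemma~\ref{rare} bounds the number of these other chains.

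By duality, equally many lattices have position $\mu$ and position $(-\mu_r,\ldots,-\mu_1)$ relative to $E$. Sort chains by the position of $L_0$ relative to the centre, and use the action of $GL_r(F)$. It follows that the number of normalised chains of height $h$ with centre $E$ equals the number of chains of height $h$ with $L_0=E$ that have a centre. Now apply Lemmas~\ref{count} and~\ref{rare}.
\end{proof}

\section{The transfer matrix}\label{transfer}

For $W\subseteq\End V$, let $Y(W)$ be the set of one-dimensional subspaces $\lan X\ran\subseteq W$ with $\rk X=1$ and $X^2=0$. We make $Y(W)$ into a digraph by drawing an arrow $\lan X\ran\to\lan X'\ran$ whenever $XX'\ne0$. The aim of this section is the following result.

\begin{prop}\label{isolate}
Let $S$ be a digraph and $d\ge1$. For every sufficiently large $r$, the number of $d$-dimensional subspaces $W\subseteq\End(\mF_q^r)$ such that $Y(W)$ has the same profile as $S$ lies in $\cK$.
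\end{prop}

Throughout, $\dim W=d$ and $r$ is large in terms of $d$. Exponents denoted by $c$ depend only on $d$, and those denoted by $C$ depend only on $d$ and $r$. Put
$$
\epsilon=\frac{q}{[r]^2},\qquad \eta=\frac{q}{[r][r-1]}.
$$

We will use the following description of outer lattices of type $(1,1)$. Let $L^-\supset z^jE\supset L^+$ be a chain. Then $L^-$ corresponds to a line $\lan\ell\ran$ of $V$, and $L^+$ to a hyperplane $\ker\pi$. If $\pi(\ell)\ne0$, then $L^-/L^+$ is cyclic and $z^jE$ is the only lattice strictly between $L^-$ and $L^+$. If $\pi(\ell)=0$, there are $q$ further such lattices $L$, each outer with $W(L)=\lan\ell\otimes\pi\ran$.

\begin{lem}\label{spectral}
For large $q$ there are real numbers $\lambda(W)$ and $\alpha(W)$, with $\alpha(W)\ge1/2$ and $\alpha(W)=O(q^C)$, such that for each $m\ge1$
$$
p_m(W)=\alpha(W)\lambda(W)^m+O(q^{C-m}),\qquad
\lambda(W)=1+\epsilon\bigl(|Y(W)|+O(q^{-1})\bigr).
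$$
\end{lem}

\begin{proof}
By~\eqref{type}, an admissible outer lattice has index within $d-1$ of a multiple of $r$. So the set $\Omega$ of admissible lattices of index $d$ may be identified with the set of subspaces of codimension $d$ in $V$. For $L,L'\in\Omega$, let $T(L,L')$ be the number of admissible chains from $L$ to $zL'$, divided by $[r]!$. Write $T=T_0+T_1$, where $T_0$ counts the chains through $zE$. These are precisely the chains of inner lattices, and every entry of $T_0$ equals $[r-d]!\,[d]!/[r]!=1/|\Omega|$.

Fix $L$ and consider the chains containing an outer lattice $M$ of type $(a,b)$. There are $O(q^c)$ choices of $(A(M),B(M))$, since this pair is determined by the subspace $W(M)$ of $W$. The lattices of index between $d$ and $r-d$ correspond to subspaces of $V$ containing $A(M)$, so they can be chosen in $O(q^{\binom{r-d-a}2})$ ways. The subspace corresponding to $L'$ lies in $B(M)$, so it can be chosen in $O(q^{(d-b)r})$ ways. The remaining $2d-1$ lattices can be chosen in $O(q^c)$ ways. These chains therefore contribute $O(q^{c-(a+b)r})$ to the row sum of $T_1$ at $L$.

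We use the maximal absolute row sum as a norm. Let $\mathbf 1$ be the column of ones and $\nu$ the row with all entries $1/|\Omega|$. Among inner chains the pair $(\lan\ell\ran,\ker\pi)$ at $zE$ is uniformly distributed. Hence
\begin{equation}\label{T1}
\|T_1\|=O(q^{c-2r}),\qquad \nu T_1\mathbf 1=\epsilon|Y(W)|+O(q^{c-3r}).
\end{equation}

The matrix $T_0=\mathbf 1\nu$ has resolvent $(\zeta-1)^{-1}T_0+\zeta^{-1}(1-T_0)$. By the Neumann series, the resolvent of $T$ exists outside the discs $|\zeta|<q^{-1}$ and $|\zeta-1|<1/2$. It has norm $O(q)$ on the first boundary circle, and differs from that of $T_0$ by $O(\|T_1\|)$ on the second. Integrating over these circles, we find that $T$ has just one eigenvalue $\lambda=\lambda(W)$ in the second disc. It is simple, hence real, its spectral projection is $\Pi=T_0+O(\|T_1\|)$, and
\begin{equation}\label{powers}
T^m=\lambda^m\Pi+O(q^{-m})\quad\text{uniformly in }m.
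\end{equation}
Applying $\nu$ to $T\Pi\mathbf 1=\lambda\Pi\mathbf 1$ gives $\lambda=1+\nu T_1\mathbf 1+O(\|T_1\|^2)$. As $r$ is large, \eqref{T1} yields the stated formula for $\lambda$.

Cut a normalised chain of length $mr$ at the indices $d$ and $d+(m-1)r$. This expresses $p_m(W)$ as a sum of $r$ terms $uT^{m-1}v$, where the vectors $u$ and $v$ are independent of $m$ and have norm $O(q^C)$. So~\eqref{powers} gives the formula for $p_m(W)$, with $\alpha(W)=O(q^C)$. Finally, the inner chains alone show that $p_m(W)\ge1$. Taking one fixed $m>C$, we obtain $\alpha(W)\ge1/2$ for large $q$.
\end{proof}

\begin{lem}\label{sparse}
For each digraph $S$ there are rational functions $p_{m,S}\in\mQ(q)$ and a series $\lambda_S=1+O(\epsilon)$ in $\mQ[[q^{-1}]]$, convergent for large $q$, with the following properties.
\begin{enumerate}[(i)]
\item If $q$ is large and $Y(W)$ has the profile of $S$, then $p_m(W)=p_{m,S}$ and $\lambda(W)=\lambda_S$.
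\item Digraphs with different profiles have different series $\lambda_S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_t$ be the number of sequences $(v_1,\ldots,v_t)$ of vertices of $S$ with no arrow $v_i\to v_{i+1}$ for any $i$. By inclusion and exclusion, $w_t$ is $(-1)^{t-1}s_t$ plus a polynomial in $s_1,\ldots,s_{t-1}$. So $(w_t)$ and the profile $(s_t)$ determine each other. For large $q$, let $\lambda_S$ be the unique solution $\lambda\ge1$ of
\begin{equation}\label{lambda}
\lambda=1+\sum_{t\ge1}\epsilon\eta^{t-1}w_t\lambda^{-t}.
\end{equation}
As $w_t\le w_1^t$, the implicit function theorem shows that $\lambda_S$ is a series of the stated kind. If the sequences for $S$ and $S'$ first differ at $t$, then $\lambda_S-\lambda_{S'}$ is asymptotic to $\epsilon\eta^{t-1}(w_t-w'_t)$. This proves (ii).

Suppose that $Y(W)$ has the profile of $S$ and that $q\ge s_1=|Y(W)|$. Then every admissible outer lattice has type $(1,1)$, since any other type gives at least $q+1$ elements of $Y(W)$. So each admissible chain arises from a unique inner chain by replacing some of the lattices $z^jE$.

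A random inner chain with a given initial index is a segment of a sequence of independent uniformly random complete flags $F_j$ in $V$, where $F_j$ describes the lattices between $z^jE$ and $z^{j+1}E$. Let $\lan\ell_j\ran$ be the line of $F_{j-1}$ and $\ker\pi_j$ the hyperplane of $F_j$. Let $I_j$ be the indicator of the event $\lan\ell_j\otimes\pi_j\ran\in Y(W)$. The average number of admissible chains per inner chain is the expectation of a product. It has a factor $1+qI_j$ for each $z^jE$ in the interior of the chain, and a factor $1+q[r]I_j$ for each $z^jE$ at an end, where one of $\ell_j$ and $\pi_j$ is free.

The flag $F_j$ imposes the single condition $\pi_j(\ell_{j+1})=0$, and there are $[r][r-1]$ incident pairs of a line and a hyperplane. Hence
$$
q^t\,\mathbb E(I_{j+1}\cdots I_{j+t})=\epsilon\eta^{t-1}w_t.
$$
Runs of indices separated by a gap involve different flags and are independent. Expanding the product, we see that $p_m(W)$ is a rational function of $q$ depending only on $m$ and $(w_t)$.

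Similarly, the non-decreasing sequence $Z_m=\nu T^m\mathbf 1=\mathbb E\prod_{j=1}^m(1+qI_j)$ satisfies
$$
Z_m=Z_{m-1}+\sum_{t=1}^m\epsilon\eta^{t-1}w_tZ_{m-1-t},\qquad Z_0=Z_{-1}=1.
$$
Fix a large $q$. By~\eqref{powers}, $Z_m/\lambda(W)^m$ has a non-zero limit. Dividing by $Z_{m-1}$ and letting $m\to\infty$, we find that $\lambda(W)\ge1$ satisfies~\eqref{lambda}.
\end{proof}

We need the uniform Lang--Weil estimate of Chatzidakis, van den Dries and Macintyre~\cite{CDM}. For a family of sets defined by a fixed formula with parameters in the language of rings, there is a finite set of pairs $(\mu,j)\in\mQ_{>0}\times\mZ_{\ge0}$ such that every non-empty member over $\mF_q$ has $\mu q^j+O(q^{j-1/2})$ elements for one of these pairs. This applies to the sets $Y(W)$.

\begin{proof}[Proof of Proposition~\ref{isolate}]
Call $W$ \emph{good} if $Y(W)$ has the profile of $S$, and \emph{bad} otherwise. We may assume that good subspaces exist for infinitely many $q$. We claim that there is a finite set $D\subset\mQ^\times\times\mZ$ such that every bad $W$ satisfies
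\begin{equation}\label{gap}
\lambda(W)-\lambda_S=\mu q^{-j}\bigl(1+O(q^{-1/2})\bigr)\quad\text{for some }(\mu,j)\in D.
\end{equation}
If the Lang--Weil exponent of $Y(W)$ is positive, this follows from Lemma~\ref{spectral}. Otherwise $|Y(W)|$ is bounded, so only finitely many digraphs occur, and it follows from Lemma~\ref{sparse}.

Let $N\ge1$. Choose positive integers $K_j$, starting with the largest $j$, so that
$$
K_j/2\ \ge\ N+\sum_{(\mu',j')\in D,\ j'>j}(j'-j)K_{j'}.
$$
Choose a truncation $\tilde\lambda$ of $\lambda_S$ with $\tilde\lambda-\lambda_S=O(q^{-N-j})$ for all $j$ occurring in $D$, and define
$$
f(\xi)=\prod_{(\mu,j)\in D}\bigl(1-\mu^{-1}q^j(\xi-\tilde\lambda)\bigr)^{K_j}=\sum_if_i\xi^i,\qquad f_i\in\mQ(q).
$$
If $W$ is good, then $f(\lambda(W))=1+O(q^{-N})$. Suppose that $W$ satisfies~\eqref{gap}. The factor indexed by $(\mu,j)$ is then $O(q^{-K_j/2})$, the other factors with $j'\le j$ are $O(1)$, and each factor with $j'>j$ is $O(q^{(j'-j)K_{j'}})$. So $f(\lambda(W))=O(q^{-N})$.

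Now choose $m$ so large that $f_iq^{C-m}=O(q^{-N})$ for all $i$, with $C$ as in Proposition~\ref{moments} and Lemma~\ref{spectral}. Then
$$
\Phi(W):=\sum_if_i\,p_{m+i}(W)=\alpha(W)\lambda(W)^mf(\lambda(W))+O(q^{-N}).
$$
For bad $W$ this is $O(q^{C-N})$. For good $W$ it is at least $1/4$ when $q$ is large, and by Lemma~\ref{sparse} it equals a rational function $\phi(q)$ independent of $W$. In particular, $1/\phi=O(1)$. There are $O(q^{dr^2})$ subspaces $W$. Summing over them and using Proposition~\ref{moments}, we see that the number of good subspaces is
$$
\phi^{-1}\sum_if_i\,g_{m+i}+O(q^{dr^2+C-N}).
$$
Since $N$ is arbitrary, this number lies in $\cK$.
\end{proof}

\section{Layered digraphs}\label{layers}

A digraph is rarely determined by its profile. We construct a class of digraphs which nearly are, and which is large enough to prove Theorem~\ref{supp}.

Let $G$ be a bipartite graph with at least one edge and no isolated vertices. Assign distinct powers of two $a_v$ to its vertices $v$, let $a$ be the largest of them, and fix $l>4a$. The \emph{ladder} is the digraph with \emph{levels} $1,\ldots,l$, two vertices on each level, and all arrows from each level to the next. A \emph{chord} of type $(\alpha,\beta)$ is an additional arrow from level $\alpha$ to level $l+1-\beta$. Let $\cS(G)$ be the set of digraphs obtained from the ladder by adding, for each edge $\{u,v\}$ of $G$, one chord of type $(a_u,a_v)$ or $(a_v,a_u)$.

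\begin{lem}\label{decode}
All members of $\cS(G)$ have the same profile, and every digraph with this profile is isomorphic to a member of $\cS(G)$.
\end{lem}

\begin{proof}
Suppose that we add to the ladder some chords with $\alpha+\beta\le2a$. As $l>4a$, no walk passes along chords twice. The walks using a chord of type $(\alpha,\beta)$ contribute to $\sum_ts_tx^t$ the polynomial
\begin{equation}\label{chord}
x^2\,\frac{(1-y^\alpha)(1-y^\beta)}{(1-y)^2},\qquad y=2x,
\end{equation}
of degree $\alpha+\beta$. It is symmetric in $\alpha$ and $\beta$, which proves the first statement.

Let $S'$ have this profile. It has $2l$ vertices, $2^l$ walks with $l$ vertices, and no longer walks. Let its $i$th level consist of the vertices occurring in the $i$th place of a longest walk. The levels are disjoint, as otherwise we could splice two walks into a longer one. Their sizes have sum at most $2l$ and product at least $2^l$. So they all equal $2$, and $S'$ consists of the ladder and some chords. A chord of type $(\alpha,\beta)$ lies on a walk with $\alpha+\beta$ vertices. The profile of $S'$ agrees with that of the ladder for $t>2a$, so $\alpha+\beta\le2a$. Now~\eqref{chord} gives
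$$
\sum_{\text{chords of }S'}(1-y^\alpha)(1-y^\beta)=\sum_{\text{edges }\{u,v\}}(1-y^{a_u})(1-y^{a_v}).
$$
The constant terms show that there are as many chords as edges. The numbers $a_u+a_v$ are distinct and are not powers of two, so each $y^{a_u+a_v}$ has coefficient $1$ on the right. Hence chords correspond bijectively to edges with $\alpha+\beta=a_u+a_v$. After cancelling these terms we see that every $\alpha$ and $\beta$ is a power of two. Thus $\{\alpha,\beta\}=\{a_u,a_v\}$.
\end{proof}

A \emph{realisation} of $S\in\cS(G)$ in dimension $r$ assigns to each vertex $v$ a vector $\ell_v\in\mF_q^r$ and a linear form $\pi_v$ on $\mF_q^r$ such that
\begin{enumerate}[(i)]
\item $\pi_u(\ell_v)\ne0$ if and only if $u\to v$;
\item on each level, the two vectors are linearly independent, and so are the two forms.
\end{enumerate}
Let $\rho_r(q)$ be the total number of realisations of all members of $\cS(G)$ in dimension $r$.

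\begin{lem}\label{real}
We have $\rho_r\in\cK$ for all sufficiently large $r$.
\end{lem}

\begin{proof}
Given a realisation, put $X_v=\ell_v\otimes\pi_v$. We claim that $\sum_{v\in U}c_vX_v$ has rank at least $2$ whenever $|U|\ge2$ and all $c_v\ne0$. Suppose that $U$ meets $m$ levels, with $t$ vertices on the first of them and $t'$ on the last. A vector on level $i>1$ is outside the span of the vectors on lower levels, as we see by applying a form on level $i-1$. So the $\ell_v$ with $v\in U$ span a space of dimension at least $m-1+t$. Likewise the $\pi_v$ span a space of dimension at least $m-1+t'$. By Sylvester's inequality the rank is at least $2m-2+t+t'-|U|$. If $m\ge2$ then $|U|\le2(m-2)+t+t'$, and if $m=1$ then $|U|=t=t'=2$. The claim follows.

Hence the $X_v$ span a space $W$ of dimension $2l$, the set $Y(W)$ consists of the $\lan X_v\ran$, and $Y(W)\cong S$ by (i).

Conversely, let $q\ge2l$, and suppose that $\dim W=2l$ and that $Y(W)$ has the profile in Lemma~\ref{decode}. There are $2^l$ ways to identify $Y(W)$ with a member of $\cS(G)$, and then $(q-1)^{4l}$ ways to write its elements as $\lan\ell_v\otimes\pi_v\ran$. Condition (i) holds by definition. If (ii) failed, two elements of $Y(W)$ would span a plane containing $q+1$ elements of $Y(W)$, which is impossible. So we obtain realisations, and by the claim their $X_v$ span $W$. Thus $\rho_r$ is $2^l(q-1)^{4l}$ times the number of such $W$, and Proposition~\ref{isolate} applies.
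\end{proof}

Next we count realisations according to the matrix $P=(\pi_u(\ell_v))$. For $S\in\cS(G)$, let $G_S$ be the bipartite graph with an edge $(\alpha,l-\beta)$ for each chord of type $(\alpha,\beta)$ and no isolated vertices. Its parts $I\subseteq\{1,\ldots,a\}$ and $I'\subseteq\{l-a,\ldots,l-1\}$ are disjoint. For $\Sigma\subseteq\{1,\ldots,l-1\}$, let $G_S[\Sigma]$ be the subgraph induced on the vertices in $\Sigma$.

\begin{lem}\label{gram}
For every $r\ge0$ we have $\rho_r\in\cK$ and
\begin{equation}\label{expand}
\rho_r=\sum_{S\in\cS(G)}\sum_{\Sigma}\sum_{\tau}\gamma_{S,\Sigma,\tau}\,R_{G_S[\Sigma],\tau},
\end{equation}
where $0\le\tau\le\min(|I\cap\Sigma|,|I'\cap\Sigma|)$ and $\gamma_{S,\Sigma,\tau}\in\mQ(q)$ depends on $r$. This coefficient is positive for large $q$ if $r\ge2l+2-|\Sigma|+\tau$, and is zero otherwise.
\end{lem}

\begin{proof}
Let $P$ be a matrix whose non-zero entries are at the arrows of $S$. Let $D_i$ be its $2\times2$ block with rows on level $i$ and columns on level $i+1$, and let $\Sigma$ be the set of $i$ for which $D_i$ is singular. There are $(q-1)^3$ singular and $(q-1)^3(q-2)$ non-singular choices of each block. An edge $(i,j)$ of $G_S$ gives one further non-zero entry, in the block row of $D_i$ and the block column of $D_j$. These entries induce a map
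$$
Q:\bigoplus_{j\in I'}\ker D_j\longrightarrow\bigoplus_{i\in I}\operatorname{coker}D_i,
$$
and
$$
p:=\rk P=2l-2-|\Sigma|+\rk Q.
$$
A non-zero left or right null vector of $D_i$ has two non-zero coordinates. So $Q$ has support $G_S[\Sigma]$, and its entries are the corresponding entries of $P$ multiplied by non-zero scalars depending only on the blocks and on $S$. Thus, for fixed blocks, every matrix with this support arises as $Q$ equally often.

Let $K_i$ and $K'_i$ be the spaces of vectors supported on level $i$ in the kernels of $P$ and of its transpose. We have $\dim K_1=\dim K'_l=2$. Further, $\dim K_{i+1}=1$ if $i\in\Sigma\setminus I'$, and $\dim K'_i=1$ if $i\in\Sigma\setminus I$. The remaining spaces are zero.

A realisation with matrix $P$ is a factorisation $P=\pi\ell$ through $\mF_q^r$ such that $K=\ker\ell$ meets every $K_i$ trivially and the kernel $K'$ of the transpose of $\pi$ meets every $K'_i$ trivially. The sum of the $K_i$ is direct. So by M\"obius inversion the number of subspaces $K\subseteq\ker P$ of this kind with codimension $b$ in $\mF_q^{2l}$ is a polynomial in $q$ depending only on $b$, $p$ and the $\dim K_i$. Such subspaces require $b\ge p+2$, and for large $q$ they exist with $b=p+2$. The same holds for $K'$ and its codimension $b'$.

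Given $K$ and $K'$, choose $\ell$ and then choose $\pi$ on a complement to the image of $\ell$. The number of factorisations is
$$
\prod_{i=0}^{b-1}(q^r-q^i)\cdot q^{p(r-b)}\prod_{i=0}^{b'-p-1}(q^{r-b}-q^i).
$$
This formula holds for all $r\ge0$, and its value is positive if $r\ge b+b'-p$ and zero otherwise. So for large $q$ the matrix $P$ comes from a realisation if and only if $r\ge p+4$. This proves~\eqref{expand} and the statement about the coefficients.

The formula also shows that $\rho_r$ is a polynomial in $q^r$ of degree at most $4l$, whose coefficients are functions of $q$ alone. By Lagrange interpolation, each $\rho_r$ is a $\mQ(q)$-linear combination of functions $\rho_{r'}$ with $r'$ large. So $\rho_r\in\cK$ by Lemma~\ref{real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{supp}]
Isolated vertices do not affect $R_{G,\sigma}$, and we discard them. We argue by induction on the number of edges, then by downward induction on the number of vertices (which is at most twice the number of edges), and then by induction on $\sigma$. We may assume that $G$ has an edge and that $\sigma$ does not exceed the size of either part.

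Apply Lemma~\ref{gram} with $r=l+3+\sigma$. The graph $G_S$ is obtained from $G$ by splitting some vertices $v$ into two vertices $a_v$ and $l-a_v$. If a vertex is split, or if $\Sigma$ misses a vertex of $G_S$, then $R_{G_S[\Sigma],\tau}\in\cK$ by induction. Otherwise $G_S[\Sigma]$ is $G$ with the two parts interchanged on some connected components. Transposing the corresponding diagonal blocks shows that $R_{G_S[\Sigma],\tau}=R_{G,\tau}$.

Since $|\Sigma|\le l-1$, only terms with $\tau\le\sigma$ occur in~\eqref{expand}, and $R_{G,\tau}\in\cK$ for $\tau<\sigma$. For large $q$ all the coefficients are non-negative, and the one with $G_S=G$, $|\Sigma|=l-1$ and $\tau=\sigma$ is positive. Hence a non-zero multiple of $R_{G,\sigma}$ lies in $\cK$.
\end{proof}

\section{Cores}\label{sec_cores}

We now prove Theorem~\ref{cores}. For nilpotent algebras $J$ and $M$, write $J\rightsquigarrow M$ if the core of every pair $(M,\theta)$ is isomorphic to the core of some pair $(J,\chi)$. This relation is transitive. The only property of cores that we need is the following.

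\begin{lem}[\cite{Evseev}, Lemmas 3.3 and 4.2]\label{ann}
Let $J=K\oplus L$ as a vector space, where $L$ is a subalgebra and $K$ is an ideal with $JK=0$. If $u$ is a non-zero linear form on $K$, then $J\rightsquigarrow\{y\in L:\ u(Ky)=0\}$.
\end{lem}

Say that an element $y$ \emph{lowers} a complete flag $(V_i)$ if $yV_i\subseteq V_{i-1}$ for all $i$.

\begin{lem}\label{flag}
Let $A$ be a nilpotent algebra and $V$ a left $A$-module of dimension $m$, with a complete flag $(V_i)$ of subspaces. Let
$$
\hat A=\left\{\begin{pmatrix}t&f\\0&y\end{pmatrix}:\ t\in T_m(q),\ f\in\Hom(V,\mF_q^m),\ y\in A\right\}.
$$
Then $\hat A\rightsquigarrow\{y\in A:\ y\text{ lowers }(V_i)\}$.
\end{lem}

\begin{proof}
Let $A_i$ be the subalgebra of $\hat A$ in which the first $i$ rows vanish, $f(V_i)=0$, and $yV_j\subseteq V_{j-1}$ for $j\le i$. Then $A_0=\hat A$, and $A_m$ is the required algebra. For $i<m$, let $K$ consist of the elements of $A_i$ supported on row $i+1$, and let $L$ consist of those vanishing on that row. Choose $v\in V_{i+1}\setminus V_i$, and let $u$ send an element of $K$ to the $(i+1)$st coordinate of $f(v)$. The hypotheses of Lemma~\ref{ann} hold. An element $x\in L$ with blocks $t',f',y'$ satisfies $u(Kx)=0$ if and only if $f'(v)=0$ and $y'v\in V_i$. Hence $A_i\rightsquigarrow A_{i+1}$.
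\end{proof}

\begin{proof}[Proof of Theorem~\ref{cores}]
We realise $J$ by a system of subspaces, following an idea of Brenner~\cite{Brenner}. Let $x_1,\ldots,x_g$ generate $J$, and let $R=\mF_q\oplus J$. Consider the left $R$-module $V=R\oplus R$, of dimension $m=2(\dim J+1)$, and its $g+3$ submodules
$$
R\oplus0,\qquad 0\oplus R,\qquad\{(v,v):v\in R\},\qquad\{(v,vx_i):v\in R\}.
$$
A linear map preserving them all acts in the same way on both summands and commutes with right multiplications. So it is left multiplication by an element of $R$. Refine each submodule to a composition series of $V$. The linear maps lowering all the $g+3$ resulting flags form an algebra isomorphic to $J$.

Put $N=(g+3)m$ and divide the standard basis of $\mF_q^N$ into $g+3$ consecutive blocks. Reverse the order of the first $g+2$ blocks, keeping the order within each block. Apply Lemma~\ref{flag} to $T_N(q)$ and the flag given by this new order. We obtain $T_{2N}(q)\rightsquigarrow B$, where $B$ has diagonal blocks in $T_m(q)$, arbitrary blocks above the last diagonal block, and zeros elsewhere.

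Let $B$ act on $V$ through its last diagonal block, which we identify with the algebra of maps lowering the first flag. Now apply Lemma~\ref{flag} once for each of the other $g+2$ flags. Each application deletes one block row and requires the last block to lower one more flag. Thus $B\rightsquigarrow J$, and $2N=n$.
\end{proof}

\begin{exam}
Let $q$ be even. Let $J=\mF_q^2\oplus\mF_q$ with product $(v,s)(v',s')=(0,\beta(v,v'))$, where $\beta$ is bilinear and $\beta(v,v)\ne0$ for $v\ne0$. The identity of $1+J$ has only $q$ square roots, while the group has at least $q^2$ real linear characters. By the Frobenius--Schur formula, some irreducible character is real-valued but not of real type. This property depends only on the core (\cite{Evseev}, Proposition 2.6). So $U_{80}(q)$ has such a character for every even $q$. For $q=2$, Evseev constructs one in $U_{25}(2)$.
\end{exam}

\end{document}
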